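\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Stochastic PDEs with two obstacles:\\ Smooth fit and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal regularity in the obstacle problem for semilinear stochastic PDEs with spatially regular noise, in any dimension. Almost surely the gradient of the solution is continuous. Around every free boundary point its modulus of continuity is exactly $|\sigma|/\sqrt{2\log\log(1/r)}$, in the sense of upper limits, where $\sigma$ is the noise coefficient relative to the obstacle. As a consequence, for nondegenerate noise the reflection measures are local times.
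\end{abstract}

\section{Introduction}

We study the following stochastic partial differential equation (SPDE for short) with two obstacles on the torus $\T^d$:
\begin{equation}\label{DO}
\left\{\begin{aligned}
&du_t=\Big[\tfrac12\Delta u_t+f_t(x,u_t,\nabla u_t)+\dv g_t(x,u_t)\Big]dt+h_t(x,u_t)\cdot dB_t+\nu^+(dt,x)-\nu^-(dt,x),\\
&\ul v\le u\le\ol v,\qquad \int(u-\ul v)\,d\nu^+=\int(\ol v-u)\,d\nu^-=0,\qquad u_0=\Psi.
\end{aligned}\right.
\end{equation}
Here $B$ is a $d^1$-dimensional Brownian motion, and the nonnegative measures $\nu^\pm$ are part of the unknown.

Existence and uniqueness for such problems go back to Haussmann and Pardoux \cite{HP}. Quasilinear equations with one obstacle were solved by Matoussi and Stoica \cite{MS} and by Denis, Matoussi and Zhang \cite{DMZ14}, and the latter authors treated two obstacles in \cite{DMZ}. In \cite{MS,DMZ14,DMZ} the solution is a quasi-continuous process with values in $H^1$. Finer results are available for space-time white noise in dimension one \cite{NP,Z,DMuZ,DZ}, where the solution is not differentiable even away from the obstacle.

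For an obstacle problem, the first question after well-posedness is how the solution leaves the obstacle. Without noise and for smooth data, it does so tangentially. This is the principle of smooth fit, and the optimal regularity in space is $C^{1,1}$, see \cite{BK,CPS,ALS}. Below that threshold the solution is as regular as the obstacle in the parabolic H\"older scale \cite{PS,FNPP}. These results give no information on the gradient in \eqref{DO}. Indeed, after subtracting the stochastic convolution one finds an obstacle which is Brownian in time, so that it is not even Lipschitz for the parabolic distance. To our knowledge, it was not known whether smooth fit survives a noise that does not vanish on the obstacle.

We prove that it does, at all contact points simultaneously, and we find the exact regularity. Almost surely, for \emph{every} free boundary point $P$,
\begin{equation}\label{law}
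\inf_{U\ni P}\ \limsup_{r\to0}\ \sqrt{2\log\log(1/r)}\sup_{\substack{P',P''\in U\\|P'-P''|\le r}}|\nabla u(P')-\nabla u(P'')|=|\sigma(P)|.
\end{equation}
Here $U$ runs over the neighborhoods of $P$, and $\sigma$ is the difference between the noise coefficients of the solution and of the obstacle. Thus $\nabla u$ is always continuous. However smooth the data are, it is not H\"older continuous, nor even Dini continuous, near any free boundary point where $\sigma\ne0$. The classical detachment rate $r^2$ is replaced by $|\sigma|\,r/\sqrt{2\log\log(1/r)}$.

Let us explain where this rate comes from. Suppose that $u-\ul v$ looks like a wedge of small slope $p$ near a contact point, and that the obstacle has risen by $c|\sigma|\sqrt s$, relative to the solution, during the last $s$ units of time. At the beginning of that period the contact set was at distance $c|\sigma|\sqrt s/p$. The heat flow sees it with weight $\exp(-c^2|\sigma|^2/2p^2)$, and this is the fraction of the slope which is lost at scale $\sqrt s$. There are about $\log(1/r)$ scales above $r$, so the slope that survives is $c|\sigma|/\sqrt{2\log\log(1/r)}$. Finally, the supremum of the values $c$ that a Brownian path can sustain at all small scales, at some exceptional time, is $1$. This is a theorem of Davis \cite{D} and of Greenwood and Perkins \cite{GP}.

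As in \cite{MS,DMZ}, we evaluate the solution along a second Brownian motion, independent of $B$. The link between smooth fit and the regularity of boundary points for this process is familiar in optimal stopping, see De Angelis and Peskir \cite{DP}. The role of the iterated logarithm in boundary regularity goes back to Petrovsky \cite{P}. The difficulty here is that nothing is known beforehand on the shape of the contact set, and that the relevant times are exceptional. We use no convexity or monotonicity of the data. On the other hand, we do not cover the nonlinear dependence of $g$ and $h$ on $\nabla u$ which is allowed in \cite{DMZ}; see Remark \ref{transport} for transport noise.

Section 2 collects facts on the heat equation and on Brownian paths. The hypotheses and the results are stated in Section 3 and the main proofs occupy Section 4. The Appendix contains the construction of the solution and the proof of a lemma on Brownian paths.

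\section{Preliminaries}

\subsection{Notation}
Functions on $\T^d$ are viewed as periodic functions on $\R^d$, and $S_t=e^{t\Delta/2}$. For $P=(t,x)$, $P'=(t',x')$ and $\xi\in\R^d$ we put
$$|P-P'|=|t-t'|^{1/2}\vee|x-x'|,\qquad P+\xi=(t,x+\xi),\qquad Q_r(P)=[t-r^2,t]\times\{y:|y-x|\le r\}.$$
A \emph{box} is the product of a compact interval of $(0,T)$ and a closed ball. It is \emph{rational} if its parameters are. For small $r>0$ we write
$$\ell(r)=\big(2\log\log(1/r)\big)^{-1/2}.$$
A continuous function $v$ is supercaloric (subcaloric, caloric) in an open set if $\partial_tv-\frac12\Delta v\ge0$ ($\le0$, $=0$) there in the sense of distributions. If $v$ is caloric near $Q_r(P)$, the interior estimates give
\begin{equation}\label{interior}
r|\partial_tv|+r|\nabla^2v|+r^2|\partial_t\nabla v|\le C\osc_{Q_r(P)}\nabla v\qquad\text{on }Q_{r/2}(P).
\end{equation}
The process $(B_t)_{t\ge0}$ is a Brownian motion on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ which satisfies the usual conditions.

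\subsection{Linear equations and the deterministic problem}
Let $\gamma\in(0,1)$. For predictable $F,G,H$ consider
\begin{equation}\label{lin}
dz_t=\big(\tfrac12\Delta z_t+F_t+\dv G_t\big)dt+H_t\cdot dB_t .
\end{equation}
There is $\theta=\theta(\gamma)>0$ such that, for all large $q$ and all $t\le T$,
\begin{equation}\label{linest}
\E\|z\|^q_{C^\theta([0,t];C^{1+\theta})}\le C\,\E\Big[\|z_0\|_{C^{1+\gamma}}^q+\int_0^t\big(\|F_s\|_\infty+\|G_s\|_{C^\gamma}+\|H_s\|_{C^\gamma}\big)^qds\Big].
\end{equation}
This standard bound follows from the smoothing of $S_t$ in H\"older spaces, the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion; see also \cite{K}.

\begin{lemma}\label{det}
Let $\psi^-<\psi^+$ be continuous on $[0,T]\times\T^d$, and let $v_0$ be continuous with $\psi^-_0\le v_0\le\psi^+_0$. There is a unique continuous function $v=\mathcal R(v_0,\psi^-,\psi^+)$ which starts from $v_0$, lies between $\psi^-$ and $\psi^+$, is supercaloric in $\{v<\psi^+\}$ and is subcaloric in $\{v>\psi^-\}$. The map $\mathcal R$ is $1$-Lipschitz for the uniform norms. Moreover $\partial_tv-\frac12\Delta v=\nu^+-\nu^-$, with finite measures $\nu^\pm\geq0$ carried by $\{v=\psi^\mp\}$.
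\end{lemma}
\begin{proof}
Let $v,v'$ correspond to data at distance $\delta$. Where $v-v'>\delta$, the function $v$ is strictly above its lower obstacle and $v'$ is strictly below its upper one, so $v-v'$ is subcaloric. By the maximum principle this set is empty. Existence is classical for smooth data \cite{BF} and extends by the estimate just proved. The two contact sets are disjoint and compact. Testing with a smooth function which separates them shows that the masses are finite.
\end{proof}
Comparing $v$ with its translates, we see that its Lipschitz constant in $x$ is at most that of the data. Comparing it with $S_{t-s}v_s$, which solves the problem with obstacles $S_{t-s}\psi^\pm_s$, we get
\begin{equation}\label{time}
\|v_t-S_{t-s}v_s\|_\infty\le\max_\pm\sup_{s\le r\le t}\|\psi^\pm_r-S_{r-s}\psi^\pm_s\|_\infty .
\end{equation}

\subsection{Slow scales and fast times}\label{slowfast}
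For a large integer $n$ we split the scales above $e^{-n}$ into blocks:
$$\lambda_n=(\log n)^2,\qquad N=\lfloor n/\lambda_n\rfloor-1,\qquad\rho_k=e^{-k\lambda_n},\qquad I_k=\{s:\ n^2\rho_{k+1}\le\sqrt s\le\rho_k/n\}.$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{slow}
For each $a>1$ there is $\delta>0$ with the following property. Almost surely, for all large $n$, all $t\in[\rho_1^2,T]$ and all unit vectors $\mathbf n\in\R^{d^1}$, at least $\delta N$ of the blocks $I_1,\dots,I_{N-1}$ contain an $s$ such that $\mathbf n\cdot(B_t-B_{t-s})\le a\sqrt s$.
\end{lemma}

In the other direction we use the theorem of Davis \cite{D}: a real Brownian motion $\beta$ satisfies
$$\sup_t\liminf_{s\downarrow0}\frac{\beta_{t+s}-\beta_t}{\sqrt s}=1\quad\text{a.s.}$$
For $0<c<1$, we call $t>0$ a \emph{$c$-fast time} of $\beta$ if $\beta_t-\beta_{t-s}\ge c\sqrt s$ for all $s\in[0,t]$.

\begin{lemma}\label{fast}
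The probability $\pi_c(j)$ that there is a $c$-fast time $t$ with $\beta_t\in[y,jy]$ does not depend on $y>0$, and it increases to $1$ as $j\to\infty$.
\end{lemma}
\begin{proof}
By Davis' theorem and time reversal, there is a rational $t_0$ such that $\beta_{t_0+\cdot}-\beta_{t_0}$ has a $c$-fast time with positive probability. By scaling, the probability that $\beta$ has one in $(0,\eps]$ is therefore positive and independent of $\eps$. By Blumenthal's law, $c$-fast times almost surely accumulate at $0$. Scaling also gives the independence of $y$, and we conclude by taking $y=1/j$.
\end{proof}

\section{Hypotheses and main result}

\subsection{Hypotheses}
The coefficients $f$, $g$, $h$ are predictable random functions with values in $\R$, $\R^d$, $\R^{d^1}$. We fix $\gamma\in(0,1)$, a constant $C$, and a random variable $K_0$ with finite moments of all orders.

\medskip\noindent\textbf{Assumption (H):}
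\begin{enumerate}
\item[\bf(i)] $f_t(x,y,z)$ is $C$-Lipschitz in $(y,z)$, and $g_t(x,y)$, $h_t(x,y)$ are $C$-Lipschitz in $y$.
\item[\bf(ii)] $|f_t(x,0,0)|\le K_0$ and $\|g_t(\cdot,y)\|_{C^\gamma(\T^d)}+\|h_\cdot(\cdot,y)\|_{C^\gamma([0,T]\times\T^d)}\le K_0(1+|y|)$.
\end{enumerate}
\textbf{Assumption (HO):}
\begin{enumerate}
\item[\bf(i)] $\ul v$ solves \eqref{lin} with predictable data $(\ul f,\ul g,\ul h)$, and
$$\|\ul v_0\|_{C^{1+\gamma}}+\sup_t\big(\|\ul f_t\|_\infty+\|\ul g_t\|_{C^\gamma}\big)+\|\ul h\|_{C^\gamma([0,T]\times\T^d)}\le K_0.$$
The same holds for $\ol v$, with data $(\ol f,\ol g,\ol h)$.
\item[\bf(ii)] $\ul v<\ol v$ on $[0,T]\times\T^d$, $\Psi\in C^{1+\gamma}(\T^d)$ and $\ul v_0\le\Psi\le\ol v_0$.
\end{enumerate}
A deterministic obstacle which is Lipschitz in $t$ and uniformly $C^{1+\gamma}$ in $x$ satisfies \textbf{(HO)-(i)}, with $\ul f=\partial_t\ul v$, $\ul g=-\frac12\nabla\ul v$ and $\ul h=0$.

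\subsection{The weak solution and its free boundary}
\begin{definition}
A solution of \eqref{DO} is an adapted triple $(u,\nu^+,\nu^-)$ such that:
\begin{enumerate}
\item[(i)] $u$ is a.s.\ continuous on $[0,T]\times\T^d$, $\ul v\le u\le\ol v$, $u_0=\Psi$ and $\E\int_0^T\|\nabla u_t\|_{L^2}^2dt<\infty$;
\item[(ii)] $\nu^+$ and $\nu^-$ are finite nonnegative measures, carried by $\ul\Lambda=\{u=\ul v\}$ and $\ol\Lambda=\{u=\ol v\}$ respectively;
\item[(iii)] the first line of \eqref{DO} holds when tested against functions of $C^\infty(\T^d)$.
\end{enumerate}
\end{definition}

Let $\ul\Lambda_t=\{x:(t,x)\in\ul\Lambda\}$. The lower \emph{free boundary} $\ul\Gamma$ is the closure in $(0,T)\times\T^d$ of $\{(t,x):x\in\partial\ul\Lambda_t\}$. We define $\ol\Gamma$ in the same way. The \emph{relative noise coefficients} are
$$\ul\sigma(t,x)=h_t(x,u_t(x))-\ul h_t(x),\qquad\ol\sigma(t,x)=h_t(x,u_t(x))-\ol h_t(x).$$
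Let $z$ solve \eqref{lin} with $z_0=\Psi$ and data $f(u,\nabla u)$, $g(u)$, $h(u)$. We set
$$v=u-z,\qquad\psi=\ul v-z,\qquad w=u-\ul v=v-\psi\ge0 .$$
The following facts come from standard arguments, which are given in the Appendix.

\begin{proposition}\label{exist}
Under \textbf{\textup{(H)}} and \textbf{\textup{(HO)}}, problem \eqref{DO} has a unique solution, and $v=\mathcal R(0,\ul v-z,\ol v-z)$. There are $\theta\in(0,\frac12)$ and an a.s.\ finite random variable $K$ such that, for all $x$ and all $0<t-s\le1/e$:
\begin{enumerate}
\item[\textup{(P1)}] $v$ and $\psi$ are $K$-Lipschitz in $x$, $|\ul\sigma|\le K$, and $\nabla\psi$, $\ul\sigma$ are $\theta$-H\"older in $(t,x)$ with constant $K$, for the parabolic distance;
\item[\textup{(P2)}] the increments of $B$, $\psi(\cdot,x)$ and $v(\cdot,x)$ over $[s,t]$ are at most $K\sqrt{(t-s)\log(1/(t-s))}$ in norm;
\item[\textup{(P3)}] $\psi(t,x)-\psi(s,x)$ is within $K(t-s)^{1/2+\theta}$ of both $-\int_s^t\ul\sigma(r,x)\cdot dB_r$ and $-\ul\sigma(s,x)\cdot(B_t-B_s)$.
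\end{enumerate}
\end{proposition}

\subsection{The main theorem}
We denote by $\mu(P)$ the left-hand side of \eqref{law}.

\begin{theorem}\label{main}
Assume \textbf{\textup{(H)}} and \textbf{\textup{(HO)}}. The following statements hold almost surely.
\begin{enumerate}
\item[(i)] The gradient $\nabla u$ exists and is continuous on $(0,T)\times\T^d$. In particular, on this set, $\nabla u=\nabla\ul v$ at every point of $\ul\Lambda$ and $\nabla u=\nabla\ol v$ at every point of $\ol\Lambda$.
\item[(ii)] Outside $\ul\Gamma\cup\ol\Gamma$ the gradient is locally H\"older continuous, while
$$\mu=|\ul\sigma|\ \text{ at every point of }\ul\Gamma,\qquad\mu=|\ol\sigma|\ \text{ at every point of }\ol\Gamma.$$
\item[(iii)] For every $P_0\in\ul\Gamma$,
\begin{equation}\label{detach}
\limsup_{\ul\Lambda\ni P\to P_0,\ \xi\to0}\ \frac{\sqrt{2\log\log(1/|\xi|)}}{|\xi|}\,(u-\ul v)(P+\xi)=|\ul\sigma(P_0)|,
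\end{equation}
and the symmetric statement holds on $\ol\Gamma$.
\end{enumerate}
\end{theorem}

By (iii), the value of $\mu$ is unchanged if $P'$ and $P''$ are required to have the same time coordinate in \eqref{law}. Smooth fit also identifies the reflection measures. For space-time white noise, an occupation formula with a different scaling is due to Zambotti \cite{Z}.

\begin{corollary}\label{loc}
Suppose that a.s.\ $\ul\sigma$ does not vanish on $\ul\Lambda$. Then $\ul\Lambda$ is a.s.\ Lebesgue negligible, so that $\nu^+$ is singular. For $\varphi\in C_c^\infty((0,T)\times\T^d)$ we have, in probability,
$$\int\varphi\,d\nu^+=\lim_{\eps\to0}\frac1{2\eps}\int_0^T\!\!\int_{\T^d}\varphi\,|\ul\sigma|^2\,\mathbf 1_{\{u-\ul v\le\eps\}}\,dx\,dt.$$
The symmetric statement holds for $\nu^-$.
\end{corollary}

\begin{remark}
The set $\ul\Gamma$ is empty only if each $\ul\Lambda_t$, $0<t<T$, is empty or is the whole torus. For example, let $f=g=0$, $h=1$, $\ul v=0$, $\ol v=1$, and let $\Psi$ be nonconstant with values in $(0,1)$. Up to the first contact, $u_t=S_t\Psi+B_t$ is nonconstant. So there are points with $\mu=1$ as soon as an obstacle is reached before time $T$.
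\end{remark}

\begin{remark}\label{transport}
One may add a transport noise $(\mathsf b^\top\nabla u)\cdot dB_t$ to \eqref{DO}, where $\mathsf b$ is a constant matrix and $\mathsf a=I-\mathsf b\mathsf b^\top$ is positive definite. By the It\^o--Wentzell formula, $u(t,\mathsf a^{1/2}x-\mathsf bB_t)$ solves a problem of the form \eqref{DO}, with a smaller $\gamma$ and another period lattice. Hence (i) and (ii) hold with $\ul\sigma=h(u)+\mathsf b^\top\nabla\ul v-\ul h$, the analogous $\ol\sigma$, and $\mathsf a^{1/2}\nabla u$ in place of $\nabla u$ in \eqref{law}.
\end{remark}

\section{Proof of Theorem \ref{main}}

The open sets $\{u<\ol v\}$ and $\{u>\ul v\}$ cover $(0,T)\times\T^d$, and changing $u$ into $-u$ exchanges them. So we work in
$$O=\{(t,x):0<t<T,\ u(t,x)<\ol v(t,x)\},$$
and we write $\Lambda,\Gamma,\sigma$ for $\ul\Lambda,\ul\Gamma,\ul\sigma$. The function $v$ is supercaloric in $O$ and caloric in $O\setminus\Lambda$. Since $\nabla\ul v$ is H\"older continuous, it is enough to study
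$$\varpi_U(r)=\sup\big\{|\nabla w(P)-\nabla w(P')|:\ P,P'\in U,\ |P-P'|\le r\big\}.$$
Until differentiability is proved, suprema involving $\nabla w$ are taken over the points where it exists. For each $t$, these points have full measure in $x$.

\subsection{The probabilistic interpretation of the increments}
Fix $\omega\in\Omega$. Let $W$ be a $d$-dimensional Brownian motion on another space, with probability $\bP$ and expectation $\bE$. For $P=(t,x)$ we put
$$X_s=(t-s,x+W_s),\qquad T_\xi=\inf\{s\ge0:X_s+\xi\in\Lambda\},\qquad D_\xi w(P)=\frac{w(P+\xi)-w(P)}{|\xi|}.$$

\begin{lemma}\label{mv}
Uniformly for $P$ in a compact subset of $O$, for small $s$ and $0<|\xi|\le\sqrt s$,
\begin{gather}
\bE[D_\xi w(X_s);s<T_0]-Cs^{\theta/2}\le D_\xi w(P)\le\bE[D_\xi w(X_s);s<T_\xi]+Cs^{\theta/2},\label{mv1}\\
\bE\,w(X_s)\le w(P)+\psi(t,x)-\psi(t-s,x)+Cs^{(1+\theta)/2}.\label{mv2}
\end{gather}
\end{lemma}
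\begin{proof}
We stop $W$ when it leaves a fixed small ball, so that $X$ and $X+\xi$ stay in $O$. This costs $O(e^{-c/s})$, since $v$ and $D_\xi v$ are bounded.

Up to $T_0$, $v(X)$ is a martingale and $v(X+\xi)$ is a supermartingale. So $D_\xi v(X)$ is a supermartingale, and $D_\xi w(X_{T_0})\ge0$. In the same way $D_\xi v(X)$ is a submartingale up to $T_\xi$, and $D_\xi w(X_{T_\xi})\le0$. By (P1),
$$\bE\sup_{r\le s}|D_\xi\psi(X_r)-D_\xi\psi(P)|\le Cs^{\theta/2}.$$
This proves \eqref{mv1}. For \eqref{mv2} we use the supermartingale $v(X)$ and the bound $|\bE\,\psi(X_s)-\psi(t-s,x)|\le Cs^{(1+\theta)/2}$.
\end{proof}

\subsection{Smooth fit and the upper bound}
A nonnegative function whose slope is almost constant under the Gaussian measure must have a large mean:

\begin{lemma}\label{gauss}
Let $\phi\ge0$ be Lipschitz on $\R^d$, let $e$ be a unit vector and let $p,L>0$. Then
$$\bE\,\phi(W_1)\ge pL\,\bP(|e\cdot W_1|\le L)-\sqrt{2\pi}\,\exp(L^2/2)\,\bE|p-\partial_e\phi(W_1)|.$$
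\end{lemma}
\begin{proof}
Take $e$ to be the first basis vector. For $y=(y_1,y')$ with $|y_1|\le L$,
$$\phi(y)\ge\phi(y)-\phi(-L,y')\ge p(y_1+L)-\int_{-L}^L|p-\partial_1\phi(r,y')|\,dr.$$
Integrate over $\{|y_1|\le L\}$ against the Gaussian measure. The one-dimensional density is at least $\exp(-L^2/2)/\sqrt{2\pi}$ on $[-L,L]$, and the result follows.
\end{proof}

\begin{proposition}\label{upper}
Almost surely, $\nabla w$ exists and is continuous in $O$, and for every box $U\subset O$,
$$\limsup_{r\to0}\varpi_U(r)/\ell(r)\le\max_U|\sigma|.$$
\end{proposition}
\begin{proof}
Fix $A>\max_U|\sigma|$. We show that, uniformly in $P=(t,x)\in U$ and in the unit vector $e$,
\begin{equation}\label{goal}
\osc_{Q_{\exp(-n)}(P)}\partial_ew\le\frac{A+o(1)}{\sqrt{2\log n}}\qquad(n\to\infty).
\end{equation}
This gives the bound on $\varpi_U$. It also shows that $\nabla w$ has a continuous extension, so that the Lipschitz functions $w(t,\cdot)$ are of class $C^1$.

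We use the notation of Section \ref{slowfast} and write $Q^k=Q_{\rho_k}(P)$. If $Q^N$ does not meet $\Lambda$, then \eqref{interior} and (P1) bound the oscillation by $C\exp(-\lambda_n)$. So we assume that $Q^N$ meets $\Lambda$.

\emph{Step 1: choice of a block.} The numbers $M_k=\sup_{Q^k}(\partial_ew)^+$ and $m_k=\sup_{Q^k}(\partial_ew)^-$ are nonincreasing in $k$ and bounded by $2K$. By (P1)--(P3),
$$\psi(t,x)-\psi(t-s,x)=-\sigma(P)\cdot(B_t-B_{t-s})+o(\sqrt s).$$
Hence, by Lemma \ref{slow}, at least $\delta N$ blocks $I_k$ contain an $s$ with
\begin{equation}\label{slowpsi}
\psi(t,x)-\psi(t-s,x)\le A\sqrt s.
\end{equation}
For one of these blocks,
$$(M_k-M_{k+1})+(m_k-m_{k+1})\le\eta:=\frac{4K}{\delta N}\le C\frac{(\log n)^2}n .$$
We fix such $k$ and $s$. The left side of \eqref{goal} is at most $M_k+m_k$.

\emph{Step 2: the slope is almost constant at time $t-s$.} Suppose that $M_k\ge1/\log n$. Choose $P'=(t',x')\in Q^{k+1}$ with $\partial_ew(P')\ge M_k-2\eta$. Put $s'=t'-(t-s)$, so that $1-n^{-4}\le s'/s\le1$, and let
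$$Z=\partial_ew(t-s,x'+W_{s'}).$$
Letting $\xi\to0$ along $e$ in the right inequality of \eqref{mv1}, we get $\bE Z^+\ge M_k-3\eta$. Since $\sqrt s\le\rho_k/n$, we have $Z^+\le M_k$ outside an event of probability $O(\exp(-cn^2))$. Therefore $\bE|M_k-Z^+|\le4\eta$, and so
\begin{equation}\label{almost}
\bP(Z\le0)\le4\eta\log n,\qquad\bE|M_k-Z|\le C\frac{(\log n)^3}n .
\end{equation}

\emph{Step 3: the slope is small.} The cylinder $Q^{k+1}$ meets $\Lambda$. By (P1) and (P2), each of $w(P')$, $|\psi(P')-\psi(P)|$ and $|\psi(t-s,x')-\psi(t-s,x)|$ is at most $Cn\rho_{k+1}=o(\sqrt s)$. Let
$$\phi(y)=w(t-s,x'+\sqrt{s'}\,y)/\sqrt{s'}.$$
Then \eqref{mv2} and \eqref{slowpsi} give $\bE\,\phi(W_1)\le A+o(1)$. We apply Lemma \ref{gauss} with $p=M_k$ and $L^2=2\log n-10\log\log n$. By \eqref{almost} its last term is $O((\log n)^{-2})$. Hence
$$M_k\le\frac{A+o(1)}{\sqrt{2\log n}}.$$

\emph{Step 4: conclusion.} Steps 2 and 3 apply to $m_k$, with $-e$ in place of $e$. Moreover, $M_k$ and $m_k$ cannot both be at least $1/\log n$. Otherwise, by \eqref{almost}, $\partial_ew(t-s,\cdot)$ would be positive with probability $1-o(1)$ under one Gaussian law and negative with probability $1-o(1)$ under another. These laws have variances $s(1+o(1))$ and centers at distance $o(\sqrt s)$, so their total variation distance tends to $0$, a contradiction. This proves \eqref{goal}.
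\end{proof}

Since $w\ge0$, we now know that $\nabla w=0$ on $\Lambda\cap O$. This proves Theorem \ref{main}(i). We record two consequences.

\begin{lemma}\label{rep}
Uniformly for $P=(t,x)$ in a compact subset of $O$, as $s\to0$,
\begin{gather}
\nabla w(P)=\bE[\nabla w(X_s);s<T_0]+O(s^{\theta/2}),\label{R}\\
v(t-s,x)-R\le v(t,x)\le\max\Big\{v(t-s,x),\max_{[t-s,t]}\psi(\cdot,x)\Big\}+R,\label{Sk}
\end{gather}
where $R=C\sqrt s\,(|\nabla w(P)|+o(1))$.
\end{lemma}
\begin{proof}
We localize as in Lemma \ref{mv}. The process $\nabla v(X)$ is a bounded continuous martingale up to $T_0$, and $\nabla w(X_{T_0})=0$. With (P1) this gives \eqref{R}.

For $\tau=s\wedge T_0$ we have $v(P)=\bE[v(X_\tau)-\nabla\psi(P)\cdot W_\tau]$. The bracket equals $\psi(t-\tau,x)$ if $\tau<s$, and $v(t-s,x)$ if $\tau=s$, up to an error whose absolute value has mean at most $R$. This is the upper bound in \eqref{Sk}. The lower bound follows in the same way from the supermartingale inequality at time $s$.
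\end{proof}

\subsection{A first lower bound}
We show that, if the gradient were too regular, neighboring points would always reach the obstacle at the same time. There would then be no free boundary.

\begin{proposition}\label{first}
Almost surely, for every box $U\subset O$ on which $\sigma$ does not vanish and whose interior meets $\Gamma$,
$$\limsup_{r\to0}\big(\log(1/r)\big)^4\varpi_U(r)=\infty.$$
\end{proposition}
\begin{proof}
\emph{Step 1: localization.} Fix an integer $K$ and rational boxes $V=[t_0,t_1]\times D\subset U$, with $V$ at distance at least $1/K$ from $\partial U$. In this proof, constants depend only on $K$, $\theta$ and the dimensions. So does a small number $\eta_0>0$, which is chosen below. Consider the first time $t$ at which one of the following conditions, restricted to times in $[0,t]$, fails:
\begin{itemize}
\item (P1)--(P3) hold with the constant $K$, and $w\le\eta_0$ on $V$;
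\item $u<\ol v$ and $|\sigma|\ge1/K$ on $U$, and $\varpi_U(r)\le K(\log(1/r))^{-4}$ for $r\le1/2$.
\end{itemize}
Let $\zeta$ be this stopping time, truncated so as to lie in $[t_0,t_1]$.

\emph{Step 2: hitting the obstacle.} We claim that for $y\in D$ and any stopping time $\tau\in[t_0,\zeta]$,
\begin{equation}\label{hit}
\E\big[\inf\{t\ge\tau:w(t,y)=0\}\wedge\zeta-\tau\ \big|\ \mathcal F_\tau\big]\le w(\tau,y).
\end{equation}
We may assume that $\tau<\zeta$ and $w(\tau,y)>0$. Let $Y_t=w(t,y)$ up to $\zeta$, and continue $Y$ after $\zeta$ by the increments of $B^1$. Write $Y=M+A$, where $dM=\sigma(t,y)\cdot dB$ before $\zeta$ and $dM=dB^1$ afterwards. Then $K^{-2}\le d\langle M\rangle/dt\le K^2$.

Let $\eta\le\eta_0$ and $L=\log(1/\eta)$. Suppose that $t<\zeta$ and $Y_t\in[\eta/2,2\eta]$. By (P1) and (P2), $w>0$ on $Q_{c\eta/L}(t,y)$. So \eqref{interior} gives $|\partial_tv(t,y)|\le C/(\eta L^3)$. With (P3) we obtain
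\begin{equation}\label{drift}
|A_t-A_s|\le\frac{C(t-s)}{\eta L^3}+K(t-s)^{1/2+\theta}
\end{equation}
as long as $Y$ stays in $[\eta/2,2\eta]$. Here we take $t_1-t_0\le1/e$, as we may.

Start from a stopping time at which $Y=\eta$, and condition on the past. Let $\Theta$ be the time needed to reach $\{\eta/2,2\eta\}$, and let $Y'$ be the value reached. In a period of length $18K^2\eta^2$, the martingale $M$ moves by $3\eta$ with conditional probability at least $1/2$. Over such a period the right side of \eqref{drift} is less than $\eta$, if $\eta_0$ is small. Hence $\E\Theta\le C\eta^2$. By optional stopping, \eqref{drift} and Jensen's inequality,
$$|\E Y'-\eta|\le C\eta/L^3.$$
The function $\Phi(\eta)=\eta-\eta/\log(1/\eta)$ satisfies $0<\Phi'<1$ near $0$, and $\Phi''\le-c/(\eta L^2)$ on $[\eta/2,2\eta]$. Since $|Y'-\eta|\ge\eta/2$, we get for $\eta_0$ small
$$\E[\Phi(Y')+\Theta]\le\Phi(\eta)+\frac{C\eta}{L^3}-\frac{c\eta}{L^2}+C\eta^2\le\Phi(\eta).$$

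We repeat such steps from time $\tau$ until one of them ends above $\eta_0$. Their total duration has conditional mean at most $\Phi(Y_\tau)\le Y_\tau$. If the procedure stops, it does so after $\zeta$. If it does not, the steps accumulate at a finite time, at which $Y=0$ by continuity. This proves \eqref{hit}.

\emph{Step 3: the hitting times coincide.} Put $\tau_y=\inf\{t\ge t_0:w(t,y)=0\}\wedge\zeta$. On $\{\tau_x<\tau_y\}$, both $w$ and $\nabla w$ vanish at $(\tau_x,x)$. So \eqref{hit} gives, for nearby $x,y\in D$,
$$\E|\tau_x-\tau_y|\le2K|x-y|\,\big(\log(1/|x-y|)\big)^{-4}.$$
The map $y\mapsto\tau_y\in L^1(\Omega)$ has zero derivative, and is therefore constant. Almost surely, all the $\tau_y$ with $y$ rational are equal to one time $\bar\tau$.

Let $\tau_*\le\bar\tau$ be the first time after $t_0$ at which $\min_Dw(t,\cdot)=0$, truncated at $\zeta$. On $\{\tau_*<\zeta\}$ we can choose an $\mathcal F_{\tau_*}$-measurable rational $y\in D$ with $w(\tau_*,y)\le\eps$. By \eqref{hit}, $\E[\bar\tau-\tau_*]\le\eps$. Thus $\tau_*=\bar\tau$ almost surely, simultaneously for the countably many choices of $K,U,V$.

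\emph{Step 4: conclusion.} Suppose that the statement fails for some $U$, which we may take rational. Its interior contains a point $(t,x)$ with $x\in\partial\Lambda_t$. Choose $K$ large, and then $V$ small with $(t,x)$ in its interior, so that $\zeta=t_1$. There is a rational $y\in D$ with $w(t,y)>0$. After shrinking $[t_0,t_1]$ around $t$, we have $w(\cdot,y)>0$ on this interval. Then $\tau_*\le t<t_1=\tau_y$, which Step 3 excludes.
\end{proof}

\subsection{The fundamental lemma}
To reach the exact constant, we first locate places where $w$ is close to a wedge. We then let the noise cut this wedge at a fast time.

\begin{definition}
Let $0<\kappa\le5$. A point $P$ is a \emph{$\kappa$-seed of order $n\in\mathbb N$} if, with $r=\exp(-n)$ and $p=|\nabla w(P)|$,
$$p\ge n^{-\kappa},\qquad\max_{Q_r(P)}|\nabla w|\le(1+n^{-1/4})\,p,\qquad w(P)\le n^{-10}r.$$
\end{definition}

We write $U\Subset U'$ when the box $U$ lies in the interior of $U'$.

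\begin{lemma}\label{seeds}
Let $U\Subset U'\subset O$ and $0<\kappa'<\kappa$. If $\varpi_U(\rho)\ge(\log(1/\rho))^{-\kappa'}$ for arbitrarily small $\rho$, then $U'$ contains $\kappa$-seeds of arbitrarily large order.
\end{lemma}
\begin{proof}
Take such a $\rho$ and put $L=\log(1/\rho)$. There is $P\in U$ such that $\nabla w$ oscillates by at least $L^{-\kappa'}$ on $Q_\rho(P)$. By \eqref{interior} and (P1), $Q_{\sqrt\rho}(P)$ must meet $\Lambda$.

For $j\le L$, the maximum $m(j)$ of $|\nabla w|$ on $Q_{\exp(-j)}(P)$ lies in $[\frac12L^{-\kappa'},2K]$. Let $J=\lfloor\sqrt L\rfloor$. By the pigeonhole principle there is an integer $j$ with $[j,j+J]\subset[L/4,L/2]$ and
$$\log m(j)-\log m(j+J)\le C\frac{\log L}{\sqrt L}.$$
Let $P'$ be a point where $m(j+J)$ is attained. The cylinder $Q_{\exp(-j-J)}(P)$ meets $\Lambda$, so $w(P')\le CL\exp(-j-J)$. Also $Q_{\exp(-j-1)}(P')\subset Q_{\exp(-j)}(P)$. For large $L$, the point $P'$ is therefore a $\kappa$-seed of order $j+1$ in $U'$.
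\end{proof}

Fix $0<a<b$ and $\eps=(b-a)/4$, and choose $c<1$ with $cb>a+3\eps$. Let $P=(\tau,x)$ be a seed of order $n$ with $|\sigma(P)|\ge b$, and put
$$\beta_t=-\frac{\sigma(P)}{|\sigma(P)|}\cdot(B_{\tau+t}-B_\tau).$$
We call the seed \emph{successful} if $\beta$ has a $c$-fast time $t_1$ such that
\begin{equation}\label{success}
H:=|\sigma(P)|\,\beta_{t_1}\in[n^{-9}r,n^{-8}r].
\end{equation}

\begin{lemma}\label{succ}
Fix $\kappa$ and a box $U$. Almost surely, if $U$ contains $\kappa$-seeds with $|\sigma|\ge b$ of arbitrarily large order, then it contains successful ones of arbitrarily large order.
\end{lemma}
\begin{proof}
Let $j<j'$ be large. The seeds in $U$ with $|\sigma|\ge b$ and order in $[j,j']$ form a compact set, and membership of $(t,x)$ in this set is decided at time $t$. The first time $\tau$ at which there is such a seed is thus a stopping time, and we can select a seed and its order $\mathcal F_\tau$-measurably. The corresponding $\beta$ is a Brownian motion independent of $\mathcal F_\tau$.

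By Lemma \ref{fast}, the probability that this seed exists and is not successful is at most $1-\pi_c(j)$. Letting $j'\to\infty$, we get the same bound for the probability that there is a seed of order at least $j$ but no successful one of order at least $j$. Now let $j\to\infty$.
\end{proof}

The next lemma is deterministic. It says that if $w$ leaves the obstacle more slowly than \eqref{detach} predicts, then the slope of a successful seed persists over exponentially many scales.

\begin{lemma}[Fundamental Lemma]\label{fund}
Let $U\Subset U'\subset O$ be small boxes. Suppose that $|\sigma|\ge b$ on $U'$ and that
\begin{equation}\label{absurd}
w(P+\xi)\le a|\xi|\,\ell(|\xi|)\qquad\text{whenever }P\in\Lambda\cap U',\ P+\xi\in U'.
\end{equation}
Put $s_n=\exp(-\exp(\theta n))$ and $r_n=(2s_n)^{1/4}$. If $n$ is large enough and $U$ contains a successful $\kappa$-seed of order $n$, then
$$\varpi_{U'}(r_n)\ge\tfrac12n^{-\kappa}.$$
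\end{lemma}
\begin{proof}
Let $P=(\tau,x)$ be the seed, and write $\nabla w(P)=pe$ with $|e|=1$. All limits are taken as $n\to\infty$, uniformly in the seed. Since $w(P)\to0$ and $\nabla w$ vanishes on $\Lambda$, we have $p\to0$. Since $p\ge n^{-5}$, every quantity which is exponentially small in $n$ is $o(p^2)$.

\emph{Step 1: at time $\tau$ the gradient is almost constant in a cone.} Let $s=(r/n)^2$. The path $X$ started at $P$ leaves $Q_r(P)$ before time $s$ with exponentially small probability. In $Q_r(P)$ we have $|\nabla w|\le(1+o(1))p$, and hence
$$|\nabla w-pe|^2\le2p\big((1+o(1))p-\partial_ew\big).$$
Taking the scalar product of \eqref{R} with $e$, we find
$$\bP(T_0\le s)=o(1),\qquad\bE|\nabla w(X_s)-pe|^2=o(p^2).$$
For $|\xi|\le\sqrt s$, the law of $W_s+\xi$ has a density with respect to that of $W_s$ which is bounded in $L^2$. So $\bE|\nabla w(X_s+\xi)-pe|=o(p)$. Integrating along a segment, we get
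$$\bE\big|D_\xi w(X_s)-p\,e\cdot\hat\xi\,\big|=o(p),\qquad\hat\xi=\xi/|\xi|.$$
The two inequalities \eqref{mv1} now read
$$p\,e\cdot\hat\xi-o(p)\le D_\xi w(P)\le p\,e\cdot\hat\xi\ \bP(s<T_\xi)+o(p).$$
If $e\cdot\hat\xi\ge\frac12$, it follows that $\bP(T_\xi\le s)=o(1)$. Formula \eqref{R} at the point $P+\xi$ then gives
\begin{equation}\label{cone}
\nabla w(\tau,x+\xi)=pe+o(p)\qquad\text{for }|\xi|\le r/n,\ \ e\cdot\xi\ge|\xi|/2.
\end{equation}

\emph{Step 2: the obstacle rises fast.} Let $t_1$ and $H$ be as in \eqref{success}, and let $t^*=\tau+t_1$. Since $t_1$ is $c$-fast, $\sqrt{t_1}\le H/(cb)$. By (P2), $t_1\ge\exp(-3n)>2s_n$. For $|y-x|\le r$ and $s\in[s_n,t_1]$, (P1)--(P3) give
$$\psi(t^*,y)-\psi(t^*-s,y)=|\sigma(P)|(\beta_{t_1}-\beta_{t_1-s})+O\Big(r^\theta\sqrt{s\log(1/s_n)}+s^{1/2+\theta}\Big).$$
By the choice of $s_n$, the error is $o(\sqrt s)$. Therefore, for these $y$ and $s$,
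\begin{equation}\label{rise}
\psi(t^*,y)-\psi(t^*-s,y)\ge(a+3\eps)\sqrt s,\qquad\psi(t^*,y)-\psi(\tau,y)=H+o(H).
\end{equation}
On $[\tau,t^*]\times\{|y-x|\le r\}$ we have $\nabla w=o(1)$, by uniform continuity. So \eqref{Sk} holds there with $R=o(\sqrt s)$.

\emph{Step 3: the new edge of the wedge.} Consider the continuous function
$$G(y)=\min_{s_n\le s\le t_1}\frac{v(t^*-s,y)-\psi(t^*,y)}{\sqrt s}$$
on the segment from $y_1=x+\frac H{2p}e$ to $y_2=x+\frac{2H}pe$. Note that $H/p\le n^{-3}r$ and $w(P)\le H/n$. By \eqref{cone} and \eqref{rise},
$$v(\tau,y_1)-\psi(t^*,y_1)=-\tfrac12H+o(H),\qquad v(\tau,y_2)-\psi(t^*,y_2)=H+o(H).$$
The first relation gives $G(y_1)\le-cb/3<-\eps$. The second one and the lower bound in \eqref{Sk} give $G(y_2)>0$. Hence $G(y^*)=-\eps$ at some point $y^*$ of the segment. Write $\psi^*=\psi(t^*,y^*)$, and let $\bar s$ realize the minimum defining $G(y^*)$.

If $\bar s\ge2s_n$, the upper bound in \eqref{Sk} and \eqref{rise} give
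$$v(t^*-\bar s/2,y^*)\le\psi^*-\min\big\{\eps\sqrt{\bar s},\,3\eps\sqrt{\bar s/2}\big\}+o(\sqrt{\bar s})<\psi^*-\eps\sqrt{\bar s/2}.$$
This contradicts $G(y^*)=-\eps$. So $\bar s<2s_n$.

It follows that $Q_{r_n}(t^*,y^*)$ meets $\Lambda$. Otherwise \eqref{interior} would give
$$v(t^*,y^*)\le\psi^*-\eps\sqrt{\bar s}+C\bar s/r_n<\psi^*,$$
which is impossible.

\emph{Step 4: the slope persists.} From $G(y^*)=-\eps$ and \eqref{rise} we get
$$w(t^*-s,y^*)\ge(a+2\eps)\sqrt s\qquad\text{for }s\in[s_n,t_1].$$
By \eqref{absurd}, for these $s$,
$$\operatorname{dist}(y^*,\Lambda_{t^*-s})\ge(1+\eps/a)\sqrt{2s\log\log(1/s)}.$$
Start the path $X$ at $P^*=(t^*-s_n,y^*)$. It can meet $\Lambda$ at or above the time level $\tau$ only if $|W_s|\ge(1+\eps/a)\sqrt{2s\log\log(1/s)}$ for some $s\in(0,t_1]$. Since $t_1\to0$, this has probability $o(1)$ by the law of the iterated logarithm.

The distance from $y^*$ to the complement of the cone in \eqref{cone} is at least $H/(4p)$, and $\sqrt{t_1}=o(H/p)$. So the path reaches the level $\tau$ inside the cone with probability $1-o(1)$. Apart from an exponentially small probability, it reaches this level inside $Q_r(P)$, where $|\nabla w|\le2p$. Hence \eqref{R} gives
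$$\nabla w(P^*)=pe+o(p).$$
By Step 3, $\nabla w$ vanishes at a point within distance $r_n$ of $P^*$. Thus $\varpi_{U'}(r_n)\ge p/2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $P_0\in\Gamma$, and denote by $\mu_0(P_0)$ the left side of \eqref{detach}. For $P\in\Lambda\cap U$ and $P+\xi\in U$ we have $w(P+\xi)\le|\xi|\varpi_U(|\xi|)$. With Proposition \ref{upper} this gives
$$\mu_0(P_0)\le\mu(P_0)\le|\sigma(P_0)|.$$

We now discard the null sets of Propositions \ref{upper} and \ref{first}. We also discard those of Lemma \ref{succ}, for rational $a,b,U$ and $\kappa\in\{5,\frac14\}$. Suppose that $\mu_0(P_0)<|\sigma(P_0)|$ for some $P_0\in\Gamma$. Then there are rationals $0<a<b$ and small rational boxes $U_1\Subset\dots\Subset U_5\subset O$, with $P_0$ in the interior of $U_1$, such that $|\sigma|\ge b$ and \eqref{absurd} hold on $U_5$. We use Lemmas \ref{seeds}, \ref{succ} and \ref{fund} twice.

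By Proposition \ref{first}, $U_2$ contains $5$-seeds of arbitrarily large order, and hence successful ones. So $\varpi_{U_3}(r_n)\ge\frac12n^{-5}$ for infinitely many $n$. Since $\log\log(1/r_n)=\theta n+O(1)$, this lower bound eventually exceeds $(\log(1/r_n))^{-1/5}$.

Consequently $U_4$ contains $\frac14$-seeds of arbitrarily large order, and hence successful ones. So $\varpi_{U_5}(r_n)\ge\frac12n^{-1/4}$ for infinitely many $n$. But Proposition \ref{upper} gives $\varpi_{U_5}(r_n)\le C\ell(r_n)\le Cn^{-1/2}$. This contradiction proves that $\mu_0=\mu=|\sigma|$ on $\Gamma$.

Finally, let $P_0\in O\setminus\Gamma$. In a small box $I\times D$ around $P_0$, each time slice is either contained in $\Lambda$ or disjoint from it. Let $J$ be a maximal interval of times of the second kind. On $J\times D$, the function $\nabla v$ is bounded and caloric. Its initial value is the H\"older function $\nabla\psi$, unless $J$ starts at the left end of $I$. Hence, near $P_0$, $\nabla w$ is H\"older continuous on $\ol J\times D$, with a constant independent of $J$. Since $\nabla w$ vanishes on the remaining slices, it is H\"older continuous near $P_0$. \hfill$\Box$

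\subsection{The reflection measures: proof of Corollary \ref{loc}}
We may assume that $\varphi\ge0$. The process $w$ satisfies
$$dw=\big(\tfrac12\Delta w+F+\dv G\big)dt+\sigma\cdot dB+\nu^+-\nu^-,$$
with $F$ and $G$ a.s.\ bounded. Let $\chi\ge0$ be smooth on $[0,\infty)$, with bounded support, $\chi(0)>0$ and $\int_0^\infty\chi=1$. Define $\phi_\eps$ by $\phi_\eps(0)=0$ and $\phi_\eps'(y)=\int_{y/\eps}^\infty\chi$. We apply It\^o's formula to $\int\varphi\,\phi_\eps(w)\,dx$. This is justified by mollification in $x$, because $w$ and $\nabla w$ are continuous. We obtain
$$\int\varphi\,d\nu^+=\frac1{2\eps}\iint\varphi\,\chi(w/\eps)\big(|\sigma|^2-|\nabla w|^2-2G\cdot\nabla w\big)\,dx\,dt+R_\eps .$$
The remainder $R_\eps$ contains $\int\varphi\,\phi_\eps'(w)\,d\nu^-$, which vanishes for small $\eps$. Its other terms are Lebesgue and stochastic integrals of a.s.\ bounded functions multiplied by $\phi_\eps(w)$ or $\phi'_\eps(w)$. So $R_\eps$ is bounded in probability.

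By smooth fit, the bracket equals $|\sigma|^2(1+o(1))$ uniformly on the support of $\varphi\,\chi(w/\eps)$, where $|\sigma|$ is bounded below for small $\eps$. Hence $\eps^{-1}\iint\varphi\,\chi(w/\eps)$ is bounded in probability. As $\varphi$ is arbitrary, $\Lambda$ is negligible. Then $\phi_\eps'(w)\to0$ almost everywhere, so $R_\eps\to0$ in probability. We conclude by enclosing $\mathbf 1_{[0,1]}$ between multiples of two such functions $\chi$, with factors close to $1$. \hfill$\Box$

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{exist}]
Put $u^0=\ul v$. Given $u^k$, let $z^k$ solve \eqref{lin} with initial value $\Psi$ and data $f(u^k,\nabla u^k)$, $g(u^k)$, $h(u^k)$. Set
$$u^{k+1}=z^k+\mathcal R(0,\ul v-z^k,\ol v-z^k).$$
By Lemma \ref{det}, $u^{k+1}$ is adapted and solves \eqref{DO} with these frozen coefficients. It lies between the obstacles. Let $N_k(t)=\sup_{s\le t}\|\nabla u^k_s\|_\infty$. The Lipschitz bound for $\mathcal R$ and \eqref{linest} give, for large $q$,
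$$\E N_{k+1}(t)^q\le C+C\int_0^t\E N_k(s)^q\,ds.$$
So all the moments of $N_k(T)$ are bounded in $k$.

We next argue as in \cite{DMZ}. Let $\delta^k=u^{k+1}-u^k$, and let $\|\cdot\|$ be the norm of $L^2(\T^d)$. Apply It\^o's formula to $e^{-\lambda t}\|\delta^k_t\|^2$, after mollification in $x$. The terms containing the measures are nonpositive, by the support conditions. By \textbf{(H)-(i)} and Young's inequality,
$$\E\int_0^Te^{-\lambda t}\Big((\lambda-C)\|\delta^k\|^2+\tfrac12\|\nabla\delta^k\|^2\Big)dt\le\E\int_0^Te^{-\lambda t}\Big(C\|\delta^{k-1}\|^2+\tfrac14\|\nabla\delta^{k-1}\|^2\Big)dt.$$
For large $\lambda$ this is a contraction, so $u^k$ converges in $L^2(\Omega\times[0,T];H^1)$ to some $u$. Then $z^k\to z$ in $L^2$. By the uniform bounds \eqref{linest}, the convergence also holds uniformly in $(t,x)$, in probability. Hence $u=z+\mathcal R(0,\ul v-z,\ol v-z)$ is a solution. The same energy estimate gives uniqueness.

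By \eqref{linest} and \eqref{time}, $u$ is Lipschitz in $x$ and H\"older in $t$, with norms having all moments. So $\sigma=\ul\sigma$ is H\"older in $(t,x)$, and (P1) holds for some $\theta$, with a constant having all moments. The process $\psi$ solves \eqref{lin} with $H=-\sigma$, so that
$$\psi_t-\psi_s+\sigma_s\cdot(B_t-B_s)=(S_{t-s}-I)\psi_s+\int_s^tS_{t-r}(F_r+\dv G_r)\,dr-\int_s^t(S_{t-r}\sigma_r-\sigma_s)\cdot dB_r .$$
At each $x$, the right side is $O((t-s)^{(1+\theta)/2})$ in every $L^q(\Omega)$, uniformly in $x$. The same is true with $\int_s^t\sigma_r\cdot dB_r$ on the left.

Both remainders are a.s.\ H\"older continuous in $(s,t,x)$. Apply the Borel--Cantelli lemma to the triples with $t-s\le2^{-j}$ in a grid of mesh $2^{-Jj}$, where $J$ is a large fixed integer. This gives (P3) after decreasing $\theta$. The same argument applies to $\ol v-z$. Finally, (P2) follows from L\'evy's modulus of continuity, (P3) and \eqref{time}.
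\end{proof}

\begin{proof}[Proof of Lemma \ref{slow}]
We use the Ornstein--Uhlenbeck description of square root boundaries, as in \cite{Br,D,GP}. Fix $1<a'<a$, a time $t$ and a direction $\mathbf n$. The process
$$Z_y=e^{-y}\,\mathbf n\cdot\big(B_t-B_{t-\exp(2y)}\big)$$
is a stationary Ornstein--Uhlenbeck process with generator $\partial_x^2-x\partial_x$. Let $E(a')$ be the first Dirichlet eigenvalue of $-\partial_x^2+x\partial_x$ on $(a',\infty)$, in $L^2$ of the Gaussian measure. It is strictly increasing in $a'$. Since $x^2-1$ is a positive Dirichlet eigenfunction on $(1,\infty)$, we have $E(1)=2$. Choose $\delta>0$ with $(1-\delta)E(a')>2$.

The killed semigroup at time $y$ has norm $\exp(-E(a')y)$, and the free semigroup is a contraction. So the probability that $Z>a'$ on a finite union of intervals of total length $y$ is at most $\exp(-E(a')y)$. Each block $I_k$ corresponds to an interval of length $\lambda_n-3\log n$. Hence the probability that $Z$ goes below $a'$ in fewer than $\delta N$ blocks is at most
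$$2^N\exp\Big(-E(a')\big((1-\delta)N-1\big)(\lambda_n-3\log n)\Big)=\exp\Big(-\big((1-\delta)E(a')+o(1)\big)n\Big).$$

We sum this bound over $t$ in a grid of mesh $\rho_N^2$, and over $\mathbf n$ in a $1/n$-net of the sphere. There are $\exp((2+o(1))n)$ such pairs, so the result is summable in $n$. By the Borel--Cantelli lemma, the statement holds with $a'$ for these pairs and all large $n$.

For arbitrary $t$ and $\mathbf n$ we pass to the nearest pair. By L\'evy's modulus of continuity, this changes $\mathbf n\cdot(B_t-B_{t-s})$ by at most $C\sqrt n\,(\rho_N+\sqrt s/n)$. This is $o(\sqrt s)$, uniformly for $s\in I_1\cup\dots\cup I_{N-1}$.
\end{proof}

\end{document}
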